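# Livšic theorems and automatic mixing for random Anosov diffeomorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Lian and Lu proved an averaged Livšic theorem for uniformly hyperbolic skew products that are mixing on fibers. We solve the cohomological equation pointwise, over a measurable base and with hyperbolicity constants that depend on the noise. We also show that mixing on fibers is automatic on tori, on infranilmanifolds and in codimension one. This decides the conjecture of Kifer and Liu quoted by those authors. The conjectured solution exists and has a tempered Hölder constant. The conjectured log-integrability of that constant can fail, and in the uniform case we find the sharp moment condition for it. We then prove a random Livšic theorem for matrix cocycles, with no bunching assumption.

## 1. Introduction

### 1.1 Setting

Let $\theta$ be a measure-preserving Borel automorphism of a standard Borel probability space $(\Omega,P)$. Let $M$ be a closed connected Riemannian manifold, scaled to have diameter at most 1. Let $f_\omega$ be a Borel family of $C^{1+\beta}$ diffeomorphisms of $M$ with $\log^+\|f_\omega^{\pm1}\|_{C^{1+\beta}}\in L^1(P)$. Write
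$$\phi(\omega,x)=(\theta\omega,f_\omega x),\qquad \phi^n(\omega,x)=(\theta^n\omega,f^n_\omega x).$$
A random variable $K\ge0$ is *tempered* if $\log^+K(\theta^n\omega)=o(|n|)$ a.e. This holds whenever $\log^+K\in L^1$. We fix $\alpha\in(0,1]$ and write $[\,\cdot\,]_\alpha$ for the Hölder seminorm on $M$.

Throughout, $\phi$ is a *random Anosov diffeomorphism* [GK, KL]. This means that there is an invariant splitting $TM=E^s_\omega\oplus E^u_\omega$, Borel in $\omega$, continuous in $x$ and of constant positive dimensions, such that
$$\|Df^n_\omega|E^s_\omega\|,\ \|Df^{-n}_\omega|E^u_\omega\|\le C(\omega)e^{-\lambda_0n}\quad(n\ge0),\qquad \angle(E^s_\omega,E^u_\omega)\ge1/C(\omega),$$
where $\lambda_0>0$ and $C\geq1$ is tempered. Huang, Lian and Lu [HLL] make two further assumptions.

- **(H1) Anosov on fibers.** $\Omega$ is compact metric, $\theta$ is a homeomorphism, $\omega\mapsto f_\omega$ is $C^2$-continuous, the splitting is jointly continuous, and the hyperbolicity is uniform over all $\omega$.
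- **(H2) Mixing on fibers.** For nonempty open $U,V\subset M$ there is $N$ such that $f^n_\omega U\cap V\ne\emptyset$ for all $n\ge N$ and all $\omega$.

Let $I_P$ be the set of $\phi$-invariant probability measures with marginal $P$. It carries the narrow topology, generated by the test functions in $L^1(\Omega,C(M))$.

For Borel $g:\Omega\to M$, let $\mu_g$ be the image of $P$ under $\omega\mapsto(\omega,g(\omega))$. If $f^n_\omega g(\omega)=g(\theta^n\omega)$, then $g$ is a *random periodic point* and $\frac1n\sum_{i=0}^{n-1}\phi^i_*\mu_g$ is a *random periodic measure*. When $n=1$ we call $g$ an *invariant graph*. Modulo null sets, the invariant graphs form a complete metric space $\Gamma$ with distance $\int d(g,g')\,dP$.

Given $\lambda>0$, call $z$ an *$\ell$-gluing of $(x,y)$ at $\omega$* if
$$d(f^{-n}_\omega z,f^{-n}_\omega x),\ d(f^n_\omega z,f^n_\omega y)\le\ell e^{-\lambda n}d(x,y)\qquad(n\ge0).$$
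We use the stable manifold theorem in the following standard form, and fix $\lambda$ accordingly.

> **(LP)** There is $\lambda>0$ such that for a.e. $\omega$ there is $\ell<\infty$ for which every pair with $d(x,y)\le1/\ell$ has an $\ell$-gluing at $\omega$. Under (H1), one $\ell$ works for every $\omega$.

Here $z$ is the intersection of the local unstable manifold of $x$ with the local stable manifold of $y$. The sizes, transversality and contraction constants of these manifolds are controlled by $\omega$ alone. See [GK, §3] and [BP, Ch. 7], and [HLL, §3] for the uniform case.

Let $L(\omega)\in[1,\infty]$ be the least $\ell\geq 1$ such that *every* pair has an $\ell$-gluing at $\omega$. We say that $\phi$ has the **gluing property** if $L<\infty$ a.e.

### 1.2 Previous results

Under (H1) and (H2), [HLL] proves density of random periodic points (Theorem A), existence of random horseshoes for powers of $\phi$ (Theorem B), and density of random periodic measures (Theorem C).

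Their Theorem D concerns $\Phi\in L^1(\Omega,C^\alpha(M))$ with zero integral for all random periodic measures. It says that the *averaged* functional $g\mapsto\int\Phi(\omega,g(\omega))\,dP$ is a coboundary on the space of measurable sections. They present it as a weak form of the following conjecture, which we state as they quote it.

> **Conjecture (Kifer–Liu [KL]).** Let $\phi$ be a random Anosov diffeomorphism of $\mathbb T^d$. Let $\Phi$ be measurable and $\alpha$-Hölder in $x$, with $\int\Phi\,d\mu=0$ for all $\mu\in I_P$. Then $\Phi=\Psi\circ\phi-\Psi+h$, where $h=h(\omega)$ has mean zero and $\Psi$ has an $\alpha$-Hölder constant $K_\Psi(\omega)$ with $\int\log K_\Psi\,dP<\infty$.

Hypothesis (H2) is verified in [HLL, §8] for transitive systems over minimal rotations and for families preserving a common measure of full support. It is still assumed in recent work such as [LZZ].

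The closest other results are these.

- Kifer [Ki] characterizes zero asymptotic variance by a coboundary equation.
- Backes, Dragičević and Hafouta [BDH] prove regularity of a given measurable solution. They treat uniformly regular real observables, under uniform transfer operator hypotheses or for small perturbations of one hyperbolic map.
- Brown and Shi [BS, Lemma 5.4] have a Livšic theorem over a full shift, for functions that are Hölder in the base as well as the fiber.
- Kalinin [Ka] proved the deterministic Livšic theorem for matrix cocycles.

To my knowledge, the theorems below are new.

### 1.3 Results

**Theorem 1 (mixing is automatic).**

(a) *Suppose that no Anosov diffeomorphism of $M$ with stable dimension $\dim E^s$ has a wandering point. Then $\phi$ has the gluing property, and (H1) implies (H2).*

(b) *On any $M$, (H1) and (H2) imply $\sup_\omega L(\omega)<\infty$.*

The hypothesis of (a) holds on tori and infranilmanifolds, by Franks and Manning [M]. It holds when $E^s$ or $E^u$ is one-dimensional, by Newhouse [N]. In these cases **(H2) can be deleted from all of Theorems A–D of [HLL]**. Taking $\Omega$ to be a point shows that the hypothesis of (a) is necessary.

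**Theorem 2 (pointwise Livšic theorem).** *Let $\phi$ have the gluing property. Let $\Phi:\Omega\times M\to\mathbb R$ be Borel, with $\|\Phi_\omega\|_\infty\in L^1(P)$ and $K(\omega)=[\Phi_\omega]_\alpha$ tempered. The following are equivalent.*

(i) *$\int\Phi\,d\mu=0$ for every $\mu\in I_P$.*

(ii) *There are a Borel function $\Psi$ and $h\in L^1(P)$ with $\int h\,dP=0$ such that, for a.e. $\omega$ and every $x$,*
$$\Phi=\Psi\circ\phi-\Psi+h,\tag{1}$$
$$\|\Psi_\omega\|_\infty,\ [\Psi_\omega]_\alpha\le L(\omega)^\alpha K^*(\omega),\qquad K^*(\omega):=\sum_{n\in\mathbb Z}e^{-\alpha\lambda|n|}K(\theta^n\omega).\tag{2}$$

*The bound $L^\alpha K^*$ is tempered. Among Borel solutions of (1) that are continuous in $x$, $\Psi$ is unique up to adding a function of $\omega$.*

*If (H1) and (H2) hold and $K\in L^1$, it suffices to check (i) on random periodic measures. If $P$ is ergodic and non-atomic, it suffices to check (i) on invariant graphs.*

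Under the hypotheses of Theorem D of [HLL], this gives $\Psi\in L^1(\Omega,C^\alpha(M))$. Their averaged equation is then solved by $g\mapsto\int\Psi(\omega,g(\omega))\,dP$.

**Theorem 3 (sharp integrability).**

(a) *In Theorem 2, if $L$ is bounded and $K\in L^p$ with $1\le p\le\infty$, then $[\Psi_\omega]_\alpha\in L^p$. If $\log L\in L^1$ and $\log^+K\in L^2$, then $\log^+[\Psi_\omega]_\alpha\in L^1$.*

(b) *There is an example in which $P$ is ergodic, every $f_\omega$ is the cat map of $\mathbb T^2$, $\Phi$ is bounded and satisfies (i), and $\log^+K\in L^p$ for all $p<2$, but every fiberwise continuous solution of (1) has $\int\log[\Psi_\omega]_\alpha\,dP=+\infty$.*

We read the conjecture with the usual convention $\Phi\in L^1(\Omega,C(M))$. Temperedness of $K$ is necessary for its conclusion, because (1) gives $K(\omega)\le\operatorname{Lip}(f_\omega)^\alpha[\Psi_{\theta\omega}]_\alpha+[\Psi_\omega]_\alpha$. For such $\Phi$, Theorems 1–3 show that the conjecture is:

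- true with "tempered" in place of "log-integrable";
- true as stated under (H1), when $\log^+K\in L^2$;
- false as stated if one assumes only $\log^+K\in L^p$ with $p<2$.

For matrix cocycles, invariant graphs play the role of periodic orbits. Let $\mathcal G$ be a closed subgroup of $GL(d,\mathbb R)$, with the Euclidean operator norm, and let $A:\Omega\times M\to\mathcal G$ be Borel. Call $g\in\Gamma$ *trivial for $A$* if $A(\omega,g(\omega))=b(\theta\omega)b(\omega)^{-1}$ a.e. for some measurable $b:\Omega\to\mathcal G$.

**Theorem 4 (matrix Livšic theorem).** *Let $\phi$ have the gluing property, and let $P$ be ergodic and non-atomic. Suppose that $a(\omega)=\log\max_{x,\pm}\|A(\omega,x)^{\pm1}\|$ is integrable and $[A_\omega]_\alpha$ is tempered. The following are equivalent.*

(i) *Every invariant graph is trivial for $A$.*

(ii) *The trivial graphs form a non-meagre subset of $\Gamma$.*

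(iii) *$A=(W\circ\phi)W^{-1}$ for a.e. $\omega$ and every $x$, where $W:\Omega\times M\to\mathcal G$ is Borel and $\|W_\omega^{\pm1}\|_{C^\alpha}$ is tempered.*

Finally, we obtain almost-everywhere counterparts of Theorems B and C for noise-dependent hyperbolicity, a case that [HLL] leaves open. No power of $\phi$ is needed. For ergodic $P$, the fiber topological entropy is the a.e. constant
$$h_P=\lim_{\varepsilon\to0}\liminf_{n\to\infty}\tfrac1n\log s(\omega,\varepsilon,n),$$
where $s(\omega,\varepsilon,n)$ is the largest cardinality of an $(n,\varepsilon)$-separated set in the fiber over $\omega$ [KL, §1.2].

**Theorem 5.** *Let $\phi$ have the gluing property, and let $P$ be ergodic and non-atomic.*

(a) *The measures $\mu_g$, $g\in\Gamma$, are dense in $I_P$.*

(b) *For every two-sided subshift $(Y,\sigma)$ with $h_{\rm top}(Y)<h_P$, there is a Borel family of topological embeddings $\Pi_\omega:Y\to M$ with $f_\omega\Pi_\omega=\Pi_{\theta\omega}\sigma$ for a.e. $\omega$.*

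**Sources of ideas.** The use of homoclinic points in Livšic theory is classical; see [S]. Proving subexponential growth before constructing the transfer function is Kalinin's strategy [Ka]. Our comparison of norms along nearby orbits is related to [GG, KS]. Marker constructions go back to Krieger; compare [QS]. The growing sets in §3 are adapted from [HLL, §8.2].

## 2. Tools

When $\omega$ is fixed, we write $x_n=f^n_\omega x$ for points, $K_n=K(\theta^n\omega)$ for random variables, and $\Phi_n=\Phi(\theta^n\omega,\cdot)$ for functions.

We use two selection theorems [Ke, 18.18 and 18.1]. A Borel set with compact sections has a Borel projection and a Borel selector. An arbitrary Borel subset of a product with $\Omega$ has a $P$-measurable projection, and a selector that is Borel off a null set. In particular, gluings can be chosen in a Borel way. By compactness, their existence need only be checked on a countable dense set of pairs, so $L$ and the sets $\Omega(\ell,\delta_0)$ below are Borel.

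**Lemma 6.**

(a) *If $u$ is finite and measurable and $u\circ\theta-u\in L^1$, then $u(\theta^n\omega)=o(|n|)$ a.e. and $\int(u\circ\theta-u)\,dP=0$.*

(b) *If $K$ is tempered and $c>0$, then $K'=\sum_ne^{-c|n|}K\circ\theta^n$ is tempered, and $K_n\le K'(\omega)e^{c|n|}$.*

(c) *If $\phi$ has the gluing property, then $L$ is tempered.*

*Proof.* (a) By Birkhoff's theorem, $u(\theta^n\omega)/n$ converges a.e., as $n\to\pm\infty$, to the conditional expectation of $u\circ\theta-u$ on the invariant sets. It also tends to 0 in probability.

(b) The sum is finite a.e., and $\log(1+K')$ changes by at most $c$ under $\theta$. Apply (a).

(c) Let $\kappa=\max\operatorname{Lip}(f_\omega^{\pm1})$. The image of an $\ell$-gluing of $(x,y)$ at $\omega$ is an $e^\lambda\kappa^2\ell$-gluing of $(x_1,y_1)$ at $\theta\omega$. The same holds for preimages. Hence $|\log L\circ\theta-\log L|\le\lambda+2\log\kappa\in L^1$, and (a) applies. ∎

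Two estimates follow directly from the definition of $K^*$. For $J\subset\mathbb Z$,
$$\sum_nK_ne^{-\alpha\lambda\operatorname{dist}(n,J)}\le\sum_{t\in J}K^*_t.\tag{3}$$
If $t\le s-m$ and $t'\ge s+m$, with $m\geq0$, then
$$\sum_{n\notin[t,t')}K_ne^{-\alpha\lambda|n-s|}\le e^{-\alpha\lambda m}(K^*_t+K^*_{t'}).\tag{4}$$

### Shadowing

Let $\Omega(\ell,\delta_0)$ be the set of $\omega$ at which every pair with $d(x,y)\le\delta_0$ has an $\ell$-gluing. Let $T$ be the least positive integer with $4\ell e^{-\lambda T}\le1$, and put
$$D=2\ell e^{\lambda T},\qquad G=\Omega(\ell,\delta_0)\cap\theta^{-T}\Omega(\ell,\delta_0).$$
Call $J\subset\mathbb Z$ *admissible* for $\omega$ if it is finite or unbounded in both directions, its gaps are at least $2T$, and $\theta^t\omega\in G$ for all $t\in J$.

A *$(J,\delta)$-pseudo-orbit* is a sequence $(\xi_n)_{n\in\mathbb Z}$ whose jump $d(f_{\theta^{n-1}\omega}\xi_{n-1},\xi_n)$ is zero for $n\notin J$ and at most $\delta$ for $n\in J$.

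**Lemma 7.** *Let $J$ be admissible and $\delta\le\delta_0$. For every $(J,\delta)$-pseudo-orbit $\xi$ there is a point $z=Z(\omega,J,\xi)$ with*
$$d(z_n,\xi_n)\le D\delta e^{-\lambda\operatorname{dist}(n,J)}\qquad(n\in\mathbb Z).$$
*The map $Z$ is Borel and commutes with time shifts. For fixed $\omega,J$ and $\varepsilon>0$ there is $R$ such that pseudo-orbits agreeing on $[-R,R]$ have $\varepsilon$-close images under $Z$.*

*Proof.* Put $\hat J=J\cup(J+T)$, whose gaps are at least $T$. Let $J_0=J$, and let $J_{r+1}$ consist of the points of $\hat J$ lying strictly between consecutive points of $J_r$. By induction, there is exactly one such point in each gap of $J_r$.

We construct $(J_r,\delta_r)$-pseudo-orbits $\xi^r$ with $\delta_r=2^{-r}\delta$, starting from $\xi^0=\xi$. If $J_r$ is empty, put $\xi^{r+1}=\xi^r$.

Otherwise, for $t\in J_r$ let $w^t$ be the true orbit that at time $t$ is the chosen $\ell$-gluing of $(f_{\theta^{t-1}\omega}\xi^r_{t-1},\xi^r_t)$. Let $t^-<t<t^+$ be the neighbours of $t$ in $J_r$, taken to be infinite if absent. Then
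$$d(w^t_n,\xi^r_n)\le\ell\delta_re^{-\lambda|n-t|}\qquad(t^-\le n<t^+).$$
The set $J_{r+1}$ cuts $\mathbb Z$ into half-open intervals, each containing one $t\in J_r$. Put $\xi^{r+1}=w^t$ on that interval. The new jumps are at most $2\ell\delta_re^{-\lambda T}\le\delta_{r+1}$, and
$$d(\xi^{r+1}_n,\xi^r_n)\le\ell\delta_re^{-\lambda\operatorname{dist}(n,\hat J)}\le\ell e^{\lambda T}\delta_re^{-\lambda\operatorname{dist}(n,J)}.$$
Thus $\xi^r$ converges to a true orbit satisfying the stated bound.

Every step is Borel and commutes with time shifts. The last assertion holds because the convergence is uniform in $\xi$ and each $\xi^r_0$ depends on finitely many coordinates of $\xi$. ∎

In §3 we take $\delta_0=1/\ell$. In §§4–6 the gluing property holds and we take $\delta_0=1$, so jumps of any size are allowed. In both cases $P(G)\ge2P(\Omega(\ell,\delta_0))-1\to1$ as $\ell\to\infty$.

### Markers and invariant graphs

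Let $P$ be ergodic and non-atomic, and let $P(E)>0$. An *$N$-marker in $E$* is a set $B\subset E$ with $B,\theta B,\dots,\theta^{N-1}B$ disjoint, and maximal with this property modulo null sets.

Markers exist by exhaustion. By aperiodicity, every set of positive measure has a subset of positive measure with $N$ disjoint iterates. So maximality gives $E\subset\bigcup_{|i|<N}\theta^iB$ modulo null sets. Choose $R$ with $P(\bigcup_{|i|\le R}\theta^iE)\ge0.9$. Then $2(N+R)P(B)\ge0.9$, and hence
$$0.4\le NP(B)\le1\quad\text{for all large }N.\tag{5}$$

Suppose that $B'\subset G$ has positive measure and return times at least $2T$. Suppose that $\xi:\Omega\to M$ is Borel and that $(\xi(\theta^n\omega))_n$ jumps only at visits to $B'$. Apply $Z$ to this sequence, with $J$ the set of those visits. Since $Z$ commutes with time shifts, the result is an invariant graph. We call it *the graph shadowing $\xi$*. In particular, $\Gamma\neq\emptyset$ under the gluing property.

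### Homoclinic points

Assume the gluing property and fix $\omega$. Write $x\sim y$ if $\sup_ne^{\lambda|n|}d(x_n,y_n)<\infty$. This is an equivalence relation, and a gluing of two points in one class lies in that class.

Let $x*_ty$ be the point whose position at time $t$ is the chosen $L_t$-gluing of $(x_t,y_t)$. Its orbit is within $L_te^{-\lambda|n-t|}$ of $x_n$ for $n\le t$, and of $y_n$ for $n\ge t$. For any $p,x\in M$, the points $x^{(k)}=(p*_{-k}x)*_kp$ therefore satisfy
$$x^{(k)}\sim p,\qquad d(x^{(k)},x)\le(L_{-k}+L_k)e^{-\lambda k}\to0.\tag{6}$$
So every class is dense in $M$.

## 3. Proof of Theorem 1

**Step 1: chains give gluings.** Suppose that $\omega\in\Omega(\ell,1/\ell)$ and $J\subset[1,N]$ is admissible. Suppose also that for all $x,y$ there is a $(J,1/\ell)$-pseudo-orbit with $\xi_0=x$ and $\xi_N=y_N$. We claim that
$$L(\omega)\le\ell De^{\lambda N}.\tag{7}$$
Lemma 7 gives $z$ with $d(z_n,x_n)\le De^{-\lambda|n|}$ for $n\le0$, and $d(z_n,y_n)\le De^{\lambda N}e^{-\lambda n}$ for $n\ge N$. The second bound is trivial for $0\le n<N$. So $z$ is the required gluing if $d(x,y)>1/\ell$. Closer pairs already have $\ell$-gluings.

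Part (b) follows. By (LP), choose $\ell$ with $G=\Omega$. Cover $M$ by finitely many open sets of diameter at most $1/\ell$. Choose $N_0\ge2T$ that works in (H2) for all pairs of these sets, and apply (7) with $J=\{1,N_0+1\}$.

**Step 2: long returns are Anosov.** Let $\mathcal E^s\oplus\mathcal E^u$ be any continuous splitting of $TM$ with the given dimensions. Consider the cone fields $\{|v^s|\le\frac12|v^u|\}$ and $\{|v^u|\le\frac12|v^s|\}$. Let $\mathcal U(\mathcal E)$ be the $C^0$-open set of splittings whose bundles lie in the interiors of the corresponding cones of aperture $\frac14$.

Suppose that the splittings at $\omega$ and $\theta^n\omega$ both lie in $\mathcal U(\mathcal E)$, and that $C(\omega),C(\theta^n\omega)\le C_0$. A unit vector in the unstable cone has $E^u_\omega$-component of norm at least $c$ and $E^s_\omega$-component of norm at most $1/c$, where $c=c(\mathcal E)>0$. The components of its image under $Df^n_\omega$ have norms at least $cC_0^{-1}e^{\lambda_0n}$ and at most $c^{-1}C_0e^{-\lambda_0n}$, respectively.

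So for $n\ge n_0(\mathcal E,C_0)$, the unstable cones are expanded and mapped strictly into themselves. The same holds for the stable cones under the inverse map. By the cone criterion [KH, §6.4], $f^n_\omega$ is an Anosov diffeomorphism of stable dimension $\dim E^s$.

Call $G'\subset\Omega$ *tame* if $C$ is bounded on $G'$ and the splittings at its points lie in finitely many sets $\mathcal U(\mathcal E)$. The space of continuous splittings is separable, so every set of positive measure contains a tame set of positive measure. Under (H1), $\Omega$ itself is tame.

**Step 3: existence of chains.** Assume the hypothesis of (a). Let $G'$ be tame and let $\varepsilon>0$. We claim that there are $T_1$ and $k$ with the following property. If $0=t_0<\dots<t_k$ are visits of $\omega$ to $G'$ with gaps at least $T_1$, then any point $x$ at time 0 is joined to any point at time $t_k$ by a $(\{t_1,\dots,t_k\},\varepsilon)$-pseudo-orbit.

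Take $T_1$ to be the largest of the finitely many thresholds $n_0$ from Step 2. Put $F_j=f^{t_j-t_{j-1}}_{\theta^{t_{j-1}}\omega}$ and $V_0=\{x\}$. Let $V_j$ be the open $\varepsilon$-neighbourhood of $F_jV_{j-1}$. We must show that $V_k=M$.

If not, the compact sets $X_j=M\setminus V_j$, $1\le j\le k$, are all nonempty. The nonempty compact subsets of $M$ form a compact space in the Hausdorff metric. Choose $k$ large, depending only on $G'$ and $\varepsilon$. By the pigeonhole principle there are $1\le i<j\le k$ such that:

- the splittings at times $t_i$ and $t_j$ lie in the same $\mathcal U(\mathcal E)$;
- $X_i$ and $X_j$ are at Hausdorff distance less than $\varepsilon/2$.

By Step 2, $F=F_j\cdots F_{i+1}$ is Anosov. By construction $d(FV_i,X_j)\ge\varepsilon$, so $d(FV_i,X_i)\ge\varepsilon/2$. Hence $F(\overline{V_i})\subset V_i$.

The open set $V_i\setminus F(\overline{V_i})$ is nonempty, since otherwise $V_i$ would be a nonempty proper clopen subset of $M$. All its forward images lie in $FV_i$, so it is wandering. This contradicts the hypothesis and proves the claim.

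**Step 4: conclusion.** Suppose that $P(L=\infty)>0$. For large $\ell$, choose a tame set $G'\subset G\cap\{L=\infty\}$ of positive measure. By recurrence, some $\omega\in G'$ has visits $0=t_0<\dots<t_k$ to $G'$ with gaps at least $\max(T_1,2T)$. Step 3 with $\varepsilon=1/\ell$, together with (7), gives $L(\omega)<\infty$. This is a contradiction.

Under (H1), take $G'=G=\Omega$ and $t_j=j\max(T_1,2T)$. Then (7) gives $L\le L_{\max}<\infty$ everywhere. Given $x,y'\in M$, put
$$z=x*_{\lfloor n/2\rfloor}(f^n_\omega)^{-1}y'.$$
Both $d(z,x)$ and $d(z_n,y')$ are at most $L_{\max}e^{-\lambda\lfloor n/2\rfloor}$. This proves (H2). ∎

## 4. Proof of Theorem 5

Fix $\ell$ with $P(G)>0$. For a marker $B$, let $\tau$ be its first return time. Write $S_n\Phi=\sum_{i=0}^{n-1}\Phi\circ\phi^i$.

**(a)** Fix $\mu\in I_P$, $\varepsilon>0$ and test functions $\Phi^1,\dots,\Phi^q$. By density in $L^1(\Omega,C(M))$, we may assume that they are bounded and uniformly Lipschitz in $x$. Let $B$ be an $N$-marker in $G$, with $N\ge2T$. Kac's formula gives
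$$\int\Phi^j\,d\mu=\int_B\int_MS_{\tau(\omega)}\Phi^j(\omega,x)\,d\mu_\omega(x)\,dP(\omega).$$

Approximate the functions $S_\tau\Phi^j$ within $\varepsilon$ in $L^1(B,C(M))$ by functions that are constant in $\omega$ on each cell of a finite partition of $B$. Since $P$ is non-atomic, there is a Borel map $x:B\to M$ whose law on each cell is the average of $\mu_\omega$ over that cell.

Define $\xi(\theta^i\omega)=f^i_\omega x(\omega)$ for $\omega\in B$ and $0\le i<\tau(\omega)$. Then $|\int\Phi^j\,d\mu_\xi-\int\Phi^j\,d\mu|\le2\varepsilon$ for each $j$. The graph $g$ shadowing $\xi$ satisfies
$$\int d(g,\xi)\,dP\le DP(B)\sum_ne^{-\lambda|n|}=O(1/N).$$
Taking $N$ large proves (a).

**(b)** Choose $h_{\rm top}(Y)<c<h_P$. There are $\varepsilon>0$, $n_0$ and a set $E$ of positive measure such that $s(\omega,2\varepsilon,n)\ge e^{cn}$ for $\omega\in E$ and $n\ge n_0$. By ergodicity, choose $r$ with $De^{-\lambda r}<\varepsilon$ and $P(G\cap\theta^{-r}E)>0$.

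Choose $N\ge\max(2T,n_0+2r)$ so that $Y$ has at most $e^{c(n-2r)}$ words of each length $n\ge N$. Let $B$ be an $N$-marker in $G\cap\theta^{-r}E$.

For $\omega\in B$, assign a point $x(\omega,w)$ to each word $w$ of length $\tau(\omega)$, so that the orbits assigned to distinct words are more than $2\varepsilon$ apart at some time in $[r,\tau(\omega)-r)$. This is an open condition, so we can make a Borel choice from a countable dense subset of $M$.

For a.e. $\omega$, let $J$ be its set of visits to $B$. Given $y\in Y$, define a pseudo-orbit $\xi^y$ as follows. Between consecutive times $t<t'$ of $J$, it follows the orbit that starts at $x(\theta^t\omega,y_{[t,t')})$ at time $t$. Put $\Pi_\omega(y)=Z(\omega,J,\xi^y)$.

By Lemma 7, $\Pi$ is Borel, equivariant and continuous in $y$. If $y\ne y'$, their pseudo-orbits are more than $2\varepsilon$ apart at a time when each is shadowed to within $\varepsilon$. Hence $\Pi_\omega$ is injective. ∎

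## 5. The real cohomological equation

### Proof of Theorem 2

Lemma 6(a), applied to $(\phi,\mu)$, shows that (ii) implies (i). Lemma 6(b) and (c) show that $L^\alpha K^*$ is tempered. Now assume (i).

**Step 1: oscillations are sublinear.** Put $O_n(\omega)=\max_xS_n\Phi(\omega,x)-\min_xS_n\Phi(\omega,x)$. Choose a Borel maximizer $x^n(\omega)$ of $S_n\Phi$, and let $\nu_n=\frac1n\sum_{i=0}^{n-1}\phi^i_*\mu_{x^n}$.

The measures with marginal $P$ form a narrowly compact set, and every limit point of such averages belongs to $I_P$ [A, §1.5]. In particular $I_P\ne\emptyset$, and
$$\frac1n\int\max_xS_n\Phi\,dP=\int\Phi\,d\nu_n\to0.$$
The same argument applies to $-\Phi$. Therefore
$$\frac1n\int O_n\,dP\to0.\tag{8}$$

**Step 2: homoclinic sums vanish.** For $p\sim q$, the sum
$$\Delta_\omega(p,q)=\sum_{n\in\mathbb Z}\big(\Phi_n(q_n)-\Phi_n(p_n)\big)$$
converges absolutely. We claim that for a.e. $\omega$ it vanishes for all pairs $p\sim q$.

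Suppose not. Then there are $c,\rho>0$, a number $\ell$, and a Borel set $E\subset G\cap\{K^*\le\ell\}$ of positive measure, such that each $\omega\in E$ has a pair with
$$d(p_n,q_n)\le\rho e^{-\lambda|n|}\quad(n\in\mathbb Z),\qquad\Delta_\omega(p,q)\ge c.$$
Fix $m\ge2T$, to be chosen large. Let $v_n(\omega)$ count the visits to $E$ during $[0,n)$, and put $k=\lfloor v_n/(4m)\rfloor$. If $k\geq1$, select visits $0\le t_1<\dots<t_{4k}<n$ with gaps at least $m$.

For $1\le j\le k$, let $p^j,q^j$ be the orbits through the pair associated with $\theta^{t_{4j-2}}\omega$ at time $t_{4j-2}$. Put $I_j=[t_{4j-3},t_{4j-1})$. Define $\xi$ to follow:

- $p^j$ on $I_j$;
- $p^j*_{t_{4j}}p^{j+1}$ between $I_j$ and $I_{j+1}$;
- $p^1$ before $I_1$, and $p^k$ after $I_k$.

Let $\xi'$ follow $q^j$ on each $I_j$ and agree with $\xi$ elsewhere. Both sequences jump only at the $2k$ times $t_1,t_3,\dots,t_{4k-1}$, and by at most $\delta=(\ell+\rho)e^{-\lambda m}$.

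By (4),
$$\sum_{i=0}^{n-1}\big(\Phi_i(\xi'_i)-\Phi_i(\xi_i)\big)\ge k\big(c-2\ell\rho^\alpha e^{-\alpha\lambda m}\big).$$
By Lemma 7 and (3), replacing either sequence by its shadowing orbit changes its sum by at most $2k\ell(D\delta)^\alpha$. So for a large $m$, independent of $n$ and $\omega$, we have $O_n(\omega)\ge kc/2$. This is also true when $k=0$. Integrating gives
$$\int O_n\,dP\ge\frac c2\Big(\frac{nP(E)}{4m}-1\Big),$$
which contradicts (8).

**Step 3: the solution.** For $x\sim p$, Step 2 allows us to define
$$\psi_\omega(p,x)=\sum_{n<0}\big(\Phi_n(x_n)-\Phi_n(p_n)\big)=-\sum_{n\ge0}\big(\Phi_n(x_n)-\Phi_n(p_n)\big).$$
Let $x,y\sim p$ and $z=x*_0y$. Then $z\sim p$. Use the first formula to compare $x$ with $z$, and the second to compare $z$ with $y$. This gives
$$\psi_\omega(p,y)-\psi_\omega(p,x)=\sum_{n<0}\big(\Phi_n(z_n)-\Phi_n(x_n)\big)+\sum_{n\ge0}\big(\Phi_n(z_n)-\Phi_n(y_n)\big).$$
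The absolute value of the right side is at most $L^\alpha K^*d(x,y)^\alpha$.

By (6), $\psi_\omega(p,\cdot)$ extends to $M$ with this Hölder constant. The extension equals $\lim_k\psi_\omega(p,x^{(k)})$, so it is Borel in $(\omega,p,x)$. It satisfies $\psi_\omega(p,p)=0$ and
$$\psi_{\theta\omega}(f_\omega p,f_\omega x)-\psi_\omega(p,x)=\Phi(\omega,x)-\Phi(\omega,p).$$
The last identity holds for $x\sim p$ by definition, and for all $x$ by continuity.

Fix $\mu\in I_P$. Since $\theta$ is invertible, $(f_\omega)_*\mu_\omega=\mu_{\theta\omega}$ a.e. Hence
$$\Psi(\omega,x)=\int\psi_\omega(p,x)\,d\mu_\omega(p),\qquad h(\omega)=\int\Phi(\omega,p)\,d\mu_\omega(p)$$
satisfy (1) and (2). Moreover $h\in L^1$ and $\int h\,dP=\int\Phi\,d\mu=0$.

**Step 4: uniqueness.** Let $u$ be the difference of two fiberwise continuous solutions, possibly with different $h$. Then
$$u_\omega(x)-u_\omega(y)=u_{\theta^n\omega}(x_n)-u_{\theta^n\omega}(y_n).$$
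By recurrence, for a.e. $\omega$ and each $\varepsilon>0$ there are $\delta>0$ and infinitely many $n>0$ for which $u_{\theta^n\omega}$ varies by at most $\varepsilon$ on pairs at distance at most $\delta$. So $u_\omega(x)=u_\omega(y)$ whenever $x\sim y$. By (6), $u_\omega$ is constant.

**Step 5: smaller families of measures.** The assertion about invariant graphs follows from Theorem 5(a).

Assume (H1), (H2) and $K\in L^1$, and suppose that $\Phi$ has zero integral for all random periodic measures. By Theorem 1(b), we may take $G=\Omega$. For $n\ge2T$, let $\xi$ be the pseudo-orbit with $J=n\mathbb Z$ that restarts at the maximizer $x^n(\theta^{kn}\omega)$ at each time $kn$.

By shift equivariance, $g(\omega)=Z(\omega,n\mathbb Z,\xi)$ is a random periodic point of period $n$, defined for every $\omega$. Thus $\int S_n\Phi(\omega,g(\omega))\,dP=0$. For any $\mu\in I_P$, Lemma 7 now gives
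$$n\int\Phi\,d\mu\le\int\max_xS_n\Phi\,dP\le D^\alpha\|K\|_1\sum_{i\in\mathbb Z}e^{-\alpha\lambda|i|}.$$
Letting $n\to\infty$ gives $\int\Phi\,d\mu\le0$. The same argument for $-\Phi$ proves (i). ∎

### Proof of Theorem 3

**(a)** The first assertion follows from (2) and Minkowski's inequality. For the second, put $c=\alpha\lambda/2$. Since $K^*\le\text{const}\cdot\sup_nK_ne^{-c|n|}$, invariance of $P$ gives
$$\int\log^+K^*\,dP\le\text{const}+\int\sum_n(\log^+K-c|n|)^+\,dP\le\text{const}\int(1+\log^+K)^2\,dP.$$
Now use (2).

**(b)** Let $\Omega$ be the Kakutani tower over an invertible, ergodic, non-atomic system, with a height function $\tau$ that takes each value $n\ge2$ with probability proportional to $n^{-3}$. Then $\mathbb E\tau^p<\infty$ for $p<2$, while $\mathbb E\tau^2=\infty$.

Let $f_\omega=F=\begin{pmatrix}2&1\\1&1\end{pmatrix}$ on $\mathbb T^2$. On level $j$ of the tower, $0\le j<\tau$, put
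$$\Psi(\omega,x)=\cos2\pi\langle F^{-j}e_1,x\rangle,\qquad\Phi=\Psi\circ\phi-\Psi.$$
Then $\Phi$ is bounded and satisfies (i). Since $F$ is symmetric, $\Phi$ vanishes except on the top level.

On level $j$ we have $[\Psi_\omega]_\alpha\asymp|F^{-j}e_1|^\alpha\asymp\gamma^{\alpha j}$, where $\gamma=(3+\sqrt5)/2$. Hence $\log^+K=O(\tau)$ on the top level, and $\log^+K\in L^p$ for every $p<2$.

On the other hand, the sum of $\log[\Psi_\omega]_\alpha$ over a column is at least $c_1\tau^2-c_2\tau$, with $c_1>0$. So its integral is infinite. By uniqueness, every fiberwise continuous solution has the same Hölder seminorms as $\Psi$. ∎

## 6. Proof of Theorem 4

Restricting $W$ to a graph shows that (iii) implies (i). Since $\Gamma$ is nonempty and complete, (i) implies (ii). Assume (ii).

Write $A^n=(A\circ\phi^{n-1})\cdots A$ and $A^n_g(\omega)=A^n(\omega,g(\omega))$. We will use the following inequality for ordered matrix products, which follows by expanding $X_i=Y_i+(X_i-Y_i)$:
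$$\Big\|\prod X_i-\prod Y_i\Big\|\le e^{\sum\|Y_i-I\|}\Big(e^{\sum\|X_i-Y_i\|}-1\Big).\tag{9}$$

### Step 1: a Baire category argument

Choose measurable maps $b_j:\Omega\to GL(d,\mathbb R)$, $j\geq1$, that are dense for convergence in probability. Let $\Gamma_j$ be the set of $g\in\Gamma$ such that
$$P\Big(\|b_j(\theta^n\omega)^{-1}A^n_g(\omega)b_j(\omega)-I\|>\tfrac1{10}\Big)\le\tfrac1{10}\quad\text{for all }n\ge1.$$
Each $\Gamma_j$ is closed, by Fatou's lemma along an a.e. convergent subsequence.

Suppose $g$ is trivial, with transfer map $b$. The matrix above is then $Q(\theta^n\omega)Q(\omega)^{-1}$, where $Q=b_j^{-1}b$. Choose $j$ so that both $\|Q^{\pm1}-I\|\le1/40$ outside a set of measure $1/20$. Then $g\in\Gamma_j$. So the sets $\Gamma_j$ cover the trivial graphs.

The union of the boundaries of the $\Gamma_j$ is meagre. By (ii), some trivial graph $g$ is an interior point of some $\Gamma_j$. Fix this $g$ and $j$, the transfer map $b$, and $Q=b_j^{-1}b$. Put
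$$\hat A(\omega,x)=b(\theta\omega)^{-1}A(\omega,x)b(\omega).$$
Then $\hat A=I$ on $g$. The function $\log\max_\pm\|b^{\pm1}\|$ changes by at most $a$ under $\theta$, so $\|b^{\pm1}\|$ is tempered by Lemma 6. Hence $K(\omega):=[\hat A_\omega]_\alpha$ is tempered.

Let $g'\in\Gamma$ be close enough to $g$ that $g'\in\Gamma_j$. With probability at least $4/5$, both
$$Q(\theta^n\omega)Q(\omega)^{-1}\quad\text{and}\quad Q(\theta^n\omega)\hat A^n_{g'}(\omega)Q(\omega)^{-1}$$
lie within $1/10$ of $I$. Multiplying the second on the left by the inverse of the first gives
$$P\Big(\|Q\hat A^n_{g'}Q^{-1}-I\|\le\tfrac14\Big)\ge\tfrac45\quad\text{for all }n\ge1\text{ and all }g'\text{ near }g.\tag{10}$$

### Step 2: homoclinic products are trivial

For $z\sim g(\omega)$ we have $\sum_n\|\hat A_n(z_n)-I\|<\infty$. So the products
$$U_\omega(z)=\hat A_{-1}(z_{-1})\hat A_{-2}(z_{-2})\cdots,\qquad V_\omega(z)=\cdots\hat A_1(z_1)\hat A_0(z_0)$$
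converge in $\mathcal G$. Put $H_\omega(z)=V_\omega(z)U_\omega(z)$. We prove that
$$H_\omega(z)=I\quad\text{for a.e. }\omega\text{ and all }z\sim g(\omega).\tag{11}$$

Suppose not. On a set of positive measure, select $z(\omega)\sim g(\omega)$ with $H_\omega(z(\omega))\ne I$. Choose $X\ne I$ in the support of the law of $H_\omega(z(\omega))$.

**Claim.** *For every $k\ge1$ and $\eta>0$ there are $g'\in\Gamma$ and $N$ such that*
$$\int d(g,g')\,dP<\eta,\qquad P\big(\|\hat A^N_{g'}-X^k\|<\eta\big)\ge\tfrac13.$$

*Proof.* Choose $\eta'>0$ so that any product of $k$ matrices within $2\eta'$ of $X$ is within $\eta/2$ of $X^k$. There are $\rho$, $\ell$ and a Borel set $E\subset G\cap\{K^*\le\ell\}$ of positive measure on which
$$\|H_\omega(z(\omega))-X\|<\eta',\qquad d(f^n_\omega z(\omega),g(\theta^n\omega))\le\rho e^{-\lambda|n|}\quad(n\in\mathbb Z).$$

Let $m\ge2T$ be large. By repeated use of Poincaré recurrence, choose $0=t_0<\dots<t_{2k}$ with gaps at least $m$ such that $E'=\bigcap_i\theta^{-t_i}E$ has positive measure. Let $B$ be an $N$-marker in $E'$, where $N\ge t_{2k}+2T$ will be chosen last.

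Define $\xi:\Omega\to M$ as follows. For $\omega\in B$ and $1\le i\le k$, during the time interval $[t_{2i-2},t_{2i})$ it follows the orbit that passes through $z(\theta^{t_{2i-1}}\omega)$ at time $t_{2i-1}$. Elsewhere put $\xi=g$.

The jumps occur at visits to $\bigcup_{i=0}^k\theta^{t_{2i}}B\subset E$, and they have size at most $\delta=2\rho e^{-\lambda m}$. The graph $g'$ shadowing $\xi$ satisfies
$$\int d(g,g')\,dP\le D\delta+t_{2k}/N.\tag{12}$$

Consider those $\omega$ for which $\theta^s\omega\in B$ for some $0\le s\le N-t_{2k}$. By (5), they have probability at least $1/3$ when $N$ is large. For such $\omega$, the window $[0,N)$ contains one complete block of $k$ excursions, and $\xi=g$ at all other times in the window.

The product of $\hat A$ along $\xi$ over this window is therefore a product of $k$ truncated homoclinic products. In each full homoclinic product, $\sum\|\hat A-I\|\le\ell\rho^\alpha$. By (4), the omitted factors contribute at most $2\ell\rho^\alpha e^{-\alpha\lambda m}$ to this sum. By (9), for large $m$ each truncated product is within $2\eta'$ of $X$. So their product is within $\eta/2$ of $X^k$.

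For $n\in[0,N)$, the nearest jump time is one of the $k+1$ jump times of this block, or one of the two adjacent jump times. Hence (3) gives
$$\sum_{n=0}^{N-1}\big\|\hat A_n(g'(\theta^n\omega))-\hat A_n(\xi(\theta^n\omega))\big\|\le(k+3)\ell(D\delta)^\alpha.$$
By (9), replacing $\xi$ by $g'$ changes the product by at most
$$e^{k\ell\rho^\alpha}\big(e^{(k+3)\ell(D\delta)^\alpha}-1\big).$$
This bound does not depend on $N$, and it is less than $\eta/2$ for large $m$. Choosing $m$ and then $N$ large also makes (12) less than $\eta$. The claim follows. ∎

Choose a compact set $\mathcal K\subset GL(d,\mathbb R)$ with $P(Q\in\mathcal K)\ge9/10$. Since $\frac13+\frac45+\frac9{10}>2$, this event has a point in common with the events in the claim and in (10). Letting $\eta\to0$, we obtain for each $k$ a matrix $Q_k\in\mathcal K$ with
$$\|Q_kX^kQ_k^{-1}-I\|\le\tfrac14.$$
Every eigenvalue $\zeta$ of $X$ thus satisfies $|\zeta^k-1|\le1/4$ for all $k\geq1$, so $\zeta=1$. The powers $X^k$ are also bounded, because $\mathcal K$ is compact. A unipotent matrix with bounded powers is the identity. This contradicts $X\neq I$ and proves (11).

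### Step 3: subexponential growth

Put $u_n(\omega)=\log\max_x\|A^n(\omega,x)\|$. By Kingman's theorem, $u_n/n$ converges a.e. to a finite constant $\chi$. For $\varepsilon>0$, define
$$\log R(\omega)=\sup_{n\ge0}\big(u_n(\omega)-(\chi+\varepsilon)n\big).$$
This is finite a.e. Since $|u_{n+1}(\omega)-u_n(\theta\omega)|\le a(\omega)$, it changes by at most $a+|\chi+\varepsilon|$ under $\theta$. So $R$ is tempered, and
$$\|A^n(\omega,x)\|\le R(\omega)e^{(\chi+\varepsilon)n}\quad\text{for all }x\text{ and }n\ge0.\tag{13}$$

We show that $\chi\le0$. Fix $\eta\in(0,1)$, $0<\varepsilon<\alpha\lambda\eta$ and a typical $\omega$. For large $m$, let $x$ maximize $\|A^m(\omega,x)\|$. Put
$$r=\lceil\eta m\rceil,\qquad p=g(\omega),\qquad z=(p*_{-r}x)*_{m+r}p,\qquad\Lambda=L_{-r}+L_{m+r}=e^{o(m)}.$$
Then $z\sim p$, and $d(z_i,x_i)\le\Lambda e^{-\lambda r}$ for $0\le i\le m$. We have
$$A^m(\omega,x)-A^m(\omega,z)=\sum_{i=0}^{m-1}A^{m-i-1}(\theta^{i+1}\omega,x_{i+1})\big(A_i(x_i)-A_i(z_i)\big)A^i(\omega,z).$$
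By (13) and temperedness, this has norm at most $e^{(\chi+\varepsilon-\alpha\lambda\eta)m+o(m)}$. That is exponentially smaller than $\|A^m(\omega,x)\|$. Therefore
$$\|A^m(\omega,z)\|=e^{\chi m+o(m)}.\tag{14}$$

Outside $[-r,m+r]$ we have $d(z_n,p_n)\le\Lambda e^{-\lambda\operatorname{dist}(n,[-r,m+r])}$. Hence
$$\sum_{n\notin[-2r,m+2r)}\|\hat A_n(z_n)-I\|\le\Lambda^\alpha e^{-\alpha\lambda r}\big(K^*_{-2r}+K^*_{m+2r}\big)\to0.$$
By (9) and (11), the product of $\hat A$ along $z$ over $[-2r,m+2r)$ tends to $I$. Since $\|b^{\pm1}\|$ is tempered, the corresponding product of $A$ has norm $e^{o(m)}$. Remove its $4r$ outer factors and apply Birkhoff's theorem:
$$\log\|A^m(\omega,z)\|\le o(m)+\sum_{n\in[-2r,0)\cup[m,m+2r)}a_n=4\eta m\int a\,dP+o(m).$$
With (14), this gives $\chi\le4\eta\int a\,dP$. As $\eta$ is arbitrary, $\chi\le0$.

The inverse transpose of $A$ satisfies the same regularity assumptions. With $b$ replaced by its inverse transpose, it also satisfies (11). So the same argument applies to it. Combining (13) for both cocycles with Lemma 6(b), for each $\varepsilon>0$ we obtain a tempered $\hat R$ such that
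$$\|\hat A^n(\omega,x)^{\pm1}\|,\ \|\hat A^n(\theta^{-n}\omega,x)^{\pm1}\|\le\hat R(\omega)e^{\varepsilon n}\qquad(x\in M,\ n\ge0).\tag{15}$$

### Step 4: the transfer function

Take $\varepsilon=\alpha\lambda/4$ in (15), and define the tempered variable
$$K'=e^\varepsilon\hat R^2L^\alpha\sum_ne^{-\alpha\lambda|n|/2}K_n.$$
Let $x,y\sim g(\omega)$ and $z=x*_0y$, so that $z\sim g(\omega)$.

The sequence $\hat A^n(\omega,y)^{-1}\hat A^n(\omega,z)$ starts at $I$ and converges to $V_\omega(y)^{-1}V_\omega(z)$. Its successive differences are
$$\hat A^{n+1}(\omega,y)^{-1}\big(\hat A_n(z_n)-\hat A_n(y_n)\big)\hat A^n(\omega,z).$$
Similarly, put $\Pi_n(x)=\hat A^n(\theta^{-n}\omega,x_{-n})$. The sequence $\Pi_n(z)\Pi_n(x)^{-1}$ starts at $I$ and converges to $U_\omega(z)U_\omega(x)^{-1}$. Its successive differences are
$$\Pi_n(z)\big(\hat A_{-n-1}(z_{-n-1})-\hat A_{-n-1}(x_{-n-1})\big)\Pi_{n+1}(x)^{-1}.$$
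Summing these differences, using (15) and the gluing estimates, shows that both limits are within $K'd(x,y)^\alpha$ of $I$.

By (11), $V_\omega(z)U_\omega(z)=I$ and $V_\omega(y)^{-1}=U_\omega(y)$. So the product of the two limits is $U_\omega(y)U_\omega(x)^{-1}$, and
$$\|U_\omega(y)U_\omega(x)^{-1}-I\|\le\big(2K'+(K')^2\big)\,d(x,y)^\alpha.$$
Since $U_\omega(g(\omega))=I$, taking $x$ or $y$ equal to $g(\omega)$ gives $\|U_\omega^{\pm1}\|\le(1+K')^2$. Hence $U_\omega^{\pm1}$ have tempered $C^\alpha$ norms on the class of $g(\omega)$.

By (6), they extend to $M$ with the same bounds, and the extensions are jointly Borel. They take values in $\mathcal G$ because $\mathcal G$ is closed. The identity
$$U_{\theta\omega}(f_\omega x)=\hat A(\omega,x)U_\omega(x)$$
holds on the class of $g(\omega)$ by definition, and on $M$ by continuity. Thus $W(\omega,x)=b(\omega)U_\omega(x)$ satisfies (iii). ∎
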